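# Decompositions of Jacobi forms into characters of unitary minimal W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krauel, Mason, Tuite and Yamskulna showed that every weak Jacobi form of weight zero and index one expands into N=4 characters. The multiplicities are given by a universal formula and form a mock modular form with a universal completion. We extend this theorem to every unitary minimal W-algebra with non-abelian affine part, at every non-collapsing unitary level, and to Weyl-invariant Jacobi forms in any number of variables that occurs. We also prove a converse and show that every value of the index occurs. Along the way we prove the massless character formula for D(2,1;a), which Kac, Möseneder Frajria and Papi left open for non-vacuum modules.

## 1. Previous results and what is new

Let φ be a weak Jacobi form of weight 0 and index 1 on a congruence subgroup, with theta coefficients $f_0,f_1$. Theorem 1.1 of [KMTY] says that φ expands into N=4 characters of central charge 6, with multiplicity series $F=f_0S_1-f_1S_0$, and that $F+\varphi(\tau,0)C$ is modular of weight 1/2. The functions $S_0,S_1,C$ do not depend on φ.

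The strongest related results I know are the following.

- For the N=4 algebra at higher index, the decomposition and its mock modularity are in [EH] and [CDH, §2.4]. They belong to the theory of meromorphic Jacobi forms in one elliptic variable [Z, DMZ].
- Kac and Wakimoto [KW2] constructed modular completions of individual characters, for tame integrable modules over affine superalgebras and for the N=3, N=4 and big N=4 algebras.
- Kac, Möseneder Frajria and Papi [KMP1] classified the unitary minimal W-algebras. They computed the characters of the unitary modules, except for the massless non-vacuum modules of type D(2,1;a). In that case there is a formula in the physics literature [PT].

Theorem A below is a decomposition theorem for the whole family: N=4, N=3, big N=4, the $so(N)$-extended algebras for all N≥5, and the algebras of types F(4) and G(3). To my knowledge it is new outside the N=4 case. The theorem of [KMTY] is its smallest case (§8). Theorem B supplies the missing character formula.

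In higher rank the number $\varphi(\tau,0)$ is replaced by a vector χ of theta coefficients of a residue along a divisor. We call χ the *index* of the form. It generalizes the theta-valued big N=4 index of [GMMS].

## 2. Notation and statements

### 2.1 The algebras

Let $\mathfrak g$ be one of the following Lie superalgebras. Normalize its invariant form by $(\theta|\theta)=2$, where θ is the highest root, and let $h^\vee$ be its dual Coxeter number.

| $\mathfrak g$ | $\mathfrak g^\natural$ | $\mathfrak g_{-1/2}$ | levels $M_i$ |
|---|---|---|---|
| $psl(2\vert2)$ (N=4) | $sl_2$ | $\mathbb C^2\oplus\mathbb C^2$ | $-k-1$ |
| $spo(2\vert3)$ (N=3) | $sl_2$ | $\mathbb C^3$ | $-4k-2$ |
| $spo(2\vert N)$, $N\ge5$ | $so_N$ | $\mathbb C^N$ | $-2k-1$ |
| $D(2,1;a)$ (big N=4) | $sl_2\oplus sl_2$ | $\mathbb C^2\otimes\mathbb C^2$ | $-(1+a^{\pm1})k-1$ |
| $F(4)$ | $so_7$ | $\mathbb C^8$ | $-\frac32k-1$ |
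| $G(3)$ | $G_2$ | $\mathbb C^7$ | $-\frac43k-1$ |

The minimal W-algebra $\mathcal W_k(\mathfrak g)$ is generated by a Virasoro field of central charge $c$, currents for $\mathfrak g^\natural$ at levels $M_i$, and odd fields $G$ of weight 3/2 indexed by $\mathfrak g_{-1/2}$ [KW1].

Let $r,W,\rho,L,P$ be the rank, Weyl group, Weyl vector, coroot lattice and weight lattice of $\mathfrak g^\natural$. Let $\theta_i,h_i^\vee$ be the highest roots and dual Coxeter numbers of its simple factors. Let Σ be the multiset of weights of $\mathfrak g_{-1/2}$, and ξ the highest one. The non-zero weights form the orbit $W\xi=-W\xi$. We have $\xi(\theta_i^\vee)=1$, except that $\xi(\theta_1^\vee)=2$ for N=3.

**We assume that the $M_i$ are integers with $M_i\ge\xi(\theta_i^\vee)$.** These are the non-collapsing unitary levels [KMP1].

Put $\kappa=-(k+h^\vee)>0$. The form $\langle\lambda,\mu\rangle=-(\lambda|\mu)/\kappa$ is positive definite on $V=P\otimes\mathbb R$. We use it to identify $V$ with its dual, and we write $\lambda(x)=\langle\lambda,x\rangle$. Then $L$ is an even lattice with dual $P$, and
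$$|\xi|^2=\frac1{2\kappa},\qquad K_i:=\tfrac12|\theta_i^\vee|^2=M_i+h_i^\vee-\xi(\theta_i^\vee).$$
The group $\widehat W=W\ltimes L$ acts on $V$ with open fundamental alcove
$$\mathcal A=\{x:\ \alpha(x)>0\text{ for all roots }\alpha>0,\ \theta_i(x)<1\}.$$

Let $H_s=\{x:\xi(x)=s\}$ and $H=H_{1/2}$. For $x\in V$ let $x^\flat$ be the orthogonal projection of $x$ to $H$, and put
$$d_x=\frac{\xi(x)-\frac12}{|\xi|},\qquad t_x=\frac{|x|^2-d_x^2}{2}.$$
Thus $d_x$ is the signed distance to $H$, and $t_{x+\xi}=t_x+\frac12$. Since $(\xi|\rho)=(h^\vee-1)/2$, we have $d_\rho=(k+1)/\sqrt{2\kappa}$.

Let Λ be the set of $\lambda=\nu+\rho$ with ν dominant integral and $\nu(\theta_i^\vee)\le M_i$. Call λ *extremal* if $\lambda+\xi\notin\Lambda$. Write $\Lambda=\Lambda^\circ\sqcup\Lambda^e$, where $\Lambda^e$ is the set of extremal weights.

### 2.2 Characters

Let $q=\exp(2\pi i\tau)$, $v=\operatorname{Im}\tau$, and $e^\mu(z)=\exp(2\pi i\mu(z))$ for $z\in V_{\mathbb C}$. With $c_0=\dim\mathfrak g^\natural+1+|\Sigma|/2$, put
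$$\Phi=q^{-c_0/24}e^{-\rho}\prod_{n\ge1}\frac{\prod_{\beta\in\Sigma}(1+q^{n-1/2}e^\beta)}{(1-q^n)^{r+1}\prod_{\alpha>0}(1-q^{n-1}e^{-\alpha})(1-q^ne^\alpha)},$$
$$A_\lambda=\sum_{\sigma\in\widehat W}\det\sigma\;q^{|\sigma\lambda|^2/2}e^{\sigma\lambda},\qquad
N_\lambda=q^{-d_\lambda^2/2}\sum_{\sigma\in W}\sum_{\alpha\in L}\det\sigma\;\frac{q^{|\lambda+\alpha|^2/2}e^{\sigma(\lambda+\alpha)}}{1+q^{1/2+\xi(\alpha)}e^{\sigma\xi}}.$$
Adding term by term gives
$$N_\lambda+N_{\lambda+\xi}=q^{-d_\lambda^2/2}A_\lambda.\tag{1}$$

In this notation $c=c_0-24t_\rho$, and the unitarity bound $A(k,\lambda-\rho)$ of [KMP1] equals $t_\lambda-t_\rho$.

Let $\mathrm{ch}_{\lambda,n}$ be the character, including the factor $q^{-c/24}$, of the irreducible Neveu–Schwarz module with highest weight $\lambda-\rho$ and lowest $L_0$-eigenvalue $t_\lambda-t_\rho+n$. The corresponding Verma module has character $q^{t_\lambda+n}e^\lambda\Phi$. The necessary conditions for unitarity in [KMP1] allow exactly the following:

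- the *massless* characters $\mathrm{ch}_\lambda:=\mathrm{ch}_{\lambda,0}$, with $\lambda\in\Lambda$;
- the *massive* characters, with $\lambda\in\Lambda^\circ$ and $n>0$.

Unitarity is known for non-extremal λ, and for all λ in the N=3, N=4 and big N=4 cases [KMP1, KMP2]. We do not need it in the remaining cases. By [KMP1, §14],
$$\mathrm{ch}_{\lambda,n}=q^{n-d_\lambda^2/2}\Phi A_\lambda\qquad(\lambda\in\Lambda^\circ,\ n>0).\tag{2}$$

### 2.3 Jacobi forms

Let $\mathsf m$ act by $M_i/K_i$ on the $i$-th factor of $V$, and put $Q(z)=\frac12\langle\mathsf mz,z\rangle$. Let $\mathcal J$ be the space of $W$-invariant holomorphic functions on $\mathbb H\times V_{\mathbb C}$ satisfying the elliptic law for $Q$:
$$\phi(\tau,z+\alpha\tau+\alpha')=q^{-Q(\alpha)}e^{-\mathsf m\alpha}(z)\,\phi(\tau,z)\qquad(\alpha,\alpha'\in L).$$
Each $\phi\in\mathcal J$ has a theta decomposition
$$\phi=\sum_{\nu\in P/\mathsf mL}f_\nu(\tau)\vartheta_\nu,\qquad \vartheta_\nu=\sum_{\nu'\in\nu+\mathsf mL}q^{\langle\mathsf m^{-1}\nu',\nu'\rangle/2}e^{\nu'}.$$
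For $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\\gamma_3&\gamma_4\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ and $J=\gamma_3\tau+\gamma_4$, set
$$\phi|_w\gamma=J^{-w}\exp(-2\pi i\gamma_3Q(z)/J)\,\phi(\gamma\tau,z/J).$$

Let $\Gamma_\theta$ be the theta group, generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. A *Jacobi form of weight $w$* is a $\phi\in\mathcal J$ with two properties. It is invariant, up to a unitary multiplier, under a finite-index subgroup $\Gamma\le\Gamma_\theta$. And for every $\gamma\in SL_2(\mathbb Z)$ it has an expansion $\phi|_w\gamma=\sum c_\gamma(t,\nu)q^te^\nu$ with real exponents $t$ bounded below.

Let $B$ be the 1-periodic function equal to $\frac14(s^2-s+\frac16)$ on $[0,1]$. Put
$$\omega_\varepsilon(x)=\sum_{\beta\in\Sigma}B(\beta(x)+\varepsilon)-2\sum_{\alpha>0}B(\alpha(x))-\frac{r+1}{24}.$$
Call a Jacobi form *weak* if for every γ, with $\varepsilon=(\gamma_1+\gamma_3)/2$,
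$$t-\nu(x)+Q(x)\ge\omega_\varepsilon(x)\quad\text{whenever }c_\gamma(t,\nu)\ne0\text{ and }\xi(x)\in\varepsilon+\mathbb Z.\tag{3}$$
For N=4 this is the classical weak condition (§8). For $\gamma=1$, $\nu+\rho\in\Lambda$ and $x=(\nu+\rho)^\flat$, it is the unitarity bound (§7).

### 2.4 The universal functions

Suppose ψ is $L$-periodic and has no poles on $V-x\tau$. Let $[e^\mu]_x\psi$ be the mean value of $e^{-\mu}\psi$ on that set. For $\mu\in\Lambda^\circ$ define
$$S_{\mu\nu}=q^{-|\mu|^2/2}\,[e^\mu]_0(\vartheta_\nu/\Phi).$$
This is a $q$-series with integer coefficients, read off from the product for Φ.

Put $\epsilon_\mu(x)=\det\sigma$ if $\sigma x=\mu$ for some $\sigma\in\widehat W$, and $\epsilon_\mu(x)=0$ otherwise. Let $E(s)=2\int_0^s\exp(-\pi u^2)\,du$. For $\lambda\in\Lambda^e$, write $d_j=d_{\lambda+j\xi}=d_\lambda+j|\xi|$ and define
$$C_{\mu\lambda}=\frac12\sum_{j\in\mathbb Z}(-1)^j\epsilon_\mu(\lambda+j\xi)\Big(\operatorname{sgn}(j+\tfrac12)-E(\sqrt{2v}\,d_j)\Big)q^{-d_j^2/2},$$
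$$g_{\mu\lambda}=\sum_{j\in\mathbb Z}(-1)^j\epsilon_\mu(\lambda+j\xi)\,d_j\,q^{d_j^2/2}.$$
The signs are periodic in $j$, so $g_{\mu\lambda}$ is a unary theta series of weight 3/2.

### 2.5 Results

**Theorem A.**

**(i) Decomposition.** Every $\phi\in\mathcal J$ can be written uniquely as
$$\phi=\sum_{\lambda\in\Lambda^e}\chi_\lambda(\tau)\,\mathrm{ch}_\lambda+\sum_{\mu\in\Lambda^\circ}F_\mu(\tau)\,\Phi A_\mu .$$
The coefficients are holomorphic on $\mathbb H$, and $F_\mu=\sum_\nu S_{\mu\nu}f_\nu$.

**(ii) Universal completion and converse.** Put $\widehat F_\mu=F_\mu+\sum_\lambda C_{\mu\lambda}\chi_\lambda$. There are a representation ϱ of $\Gamma_\theta$ with finite image and a unitary multiplier system $T$, both independent of φ, such that for $\gamma\in\Gamma_\theta$
$$\chi[\phi|_w\gamma](\tau)=J^{-w}\varrho(\gamma)^{-1}\chi[\phi](\gamma\tau),\qquad
\widehat F[\phi|_w\gamma](\tau)=J^{-w-1/2}T(\gamma)^{-1}\widehat F[\phi](\gamma\tau).$$
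Hence φ is modular of weight $w$ on a subgroup if and only if χ and $\widehat F$ are modular there, of weights $w$ and $w+\frac12$, with the corresponding multipliers.

**(iii) Character expansion.** Let φ be a weak Jacobi form of weight 0. Then χ is constant, $F_\mu=q^{-d_\mu^2/2}\sum_{n\ge0}m_{\mu,n}q^n$, and there are constants $m_\lambda$ such that
$$\phi=\sum_{\lambda\in\Lambda}m_\lambda\,\mathrm{ch}_\lambda+\sum_{\mu\in\Lambda^\circ}\sum_{n>0}m_{\mu,n}\,\mathrm{ch}_{\mu,n}.$$
If φ has integer Fourier coefficients, all these multiplicities are integers.

Moreover $\widehat F$ is a vector-valued harmonic Maass form of weight 1/2, with shadow proportional to $\sum_\lambda\overline{\chi_\lambda}\,g_{\mu\lambda}$. Its holomorphic part is the mock modular form
$$F_\mu-\tfrac12(-1)^j(1+\operatorname{sgn}d_\mu)\,\chi_{\mu+j\xi}\,q^{-d_\mu^2/2},\tag{4}$$
where $j$ is the integer with $\mu+j\xi\in\Lambda^e$. The correction in (4) changes only the term $n=0$, and it vanishes for N=4.

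**(iv) Every index occurs.** Every vector in $\mathbb C^{\Lambda^e}$ is the index of a weight 0 Jacobi form, not necessarily weak, for which all conclusions of (iii) hold. If $k\ne-1$, some of these forms have non-zero shadow.

**Theorem B.** If $r\ge2$, then $\mathrm{ch}_\lambda=\Phi N_\lambda$ for all $\lambda\in\Lambda$.

The new case of Theorem B is $\mathfrak g=D(2,1;a)$ with $\lambda\ne\rho$.

## 3. Geometry of the alcove

Call the hyperplanes $\{\beta(x)=s\}$, with $\beta\in W\xi$ and $s\in\frac12+\mathbb Z$, the *odd walls*. They are permuted by $\widehat W$. Let $\mathcal A'$ be defined like $\mathcal A$, but with $\theta_i(x)\le1$.

We use a standard fact about reflection groups:
$$|x-\sigma x'|\ge|x-x'|\qquad(x,x'\in\overline{\mathcal A},\ \sigma\in\widehat W).\tag{5}$$
If $x\in\mathcal A$, equality forces $\sigma x'=x'$.

**Lemma 1.**

(a) $\Lambda^\circ=P\cap\mathcal A$. Also $\Lambda\subset\mathcal A'$, apart from the weight $(M_1+1)\xi/2$ for N=3.

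(b) No odd wall other than $H$ meets $\mathcal A'$.

(c) $\lambda^\flat\in\mathcal A$ for all $\lambda\in\Lambda$, except for N=4, where $H=\mathcal A'\setminus\mathcal A=\Lambda^e$ is a single point.

(d) Let $\lambda\in\Lambda^e$. Then $d_\lambda\ge0$, with equality only for N=4. If $j<0$ and $d_{\lambda+j\xi}\ge0$, then $\lambda+j\xi\in\mathcal A$.

(e) If $r\ge2$ and $\mu\in\Lambda$, every odd wall has distance at least $|d_\mu|$ from μ.

*Proof.* Part (a) follows from $\theta_i(\nu+\rho)=(\nu(\theta_i^\vee)+h_i^\vee-1)/K_i$.

For N=4, $\mathcal A'$ is $0<\xi(x)\le\frac12$. For N=3, it is $0<\xi(x)\le1$, we have $|\xi|^2=2/M_1$, and the extremal weights have $\xi(\lambda)=1$ or $1+1/M_1$. This gives (b)–(d) in rank one.

For $r\ge2$ we describe $x\in\mathcal A'$ in coordinates.

- **$spo(2|N)$.** Here $x_1>x_2>\cdots$, $x_2>0$, $x_1+x_2\le1$ and $\xi=x_1$. All other weights are at most $x_2<\frac12$. The projection is $(\frac12,x_2,\dots,x_r)$.
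- **$D(2,1;a)$.** Here $0<x_1,x_2\le\frac12$ and $\xi=x_1+x_2$. All other weights are at most $|x_1-x_2|<\frac12$. The alcove is a rectangle with $H$ as a diagonal, and $x$ projects to an interior point of that diagonal.
- **$F(4)$.** Here $x_1>x_2>x_3>0$, $x_1+x_2\le1$ and $\xi=(x_1+x_2+x_3)/2$. All other weights are at most $(x_1+x_2-x_3)/2<\frac12$. Projection preserves differences of coordinates, and $x_3^\flat=(1-x_1-x_2+2x_3)/3>0$ and $x_1^\flat+x_2^\flat=1-x_3^\flat$.
- **$G(3)$.** Let $x_1,x_2>0$ be the values of the short and long simple roots. Then $3x_1+2x_2\le1$ and $\xi=2x_1+x_2$. All other weights are at most $x_1+x_2<\frac12$. The projection is $(\frac14-\frac{x_2}2,x_2)$.

In each case $0<\xi(x)\le1$, all other weights are less than $\frac12$, and $x^\flat\in\mathcal A$. Also $\xi(x)>\frac12$ if some $\theta_i(x)=1$. This proves (b), (c) and the first claim of (d). The second claim of (d) holds because the segment $[\lambda^\flat,\lambda)$ lies in $\mathcal A$.

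For (e), note that $\xi(L)=\mathbb Z$. So every odd wall is conjugate to $H$, which meets $\mathcal A$. Hence a dense set of points $x$ of the wall have a conjugate $x'\in\mathcal A$. By (b), $x'\in H$, and (5) gives $|\mu-x|\ge|\mu-x'|\ge|d_\mu|$. ∎

Let $x$ lie on no odd wall. Expanding the denominators of $N_\lambda$ as geometric series on $V-x\tau$ gives
$$[e^\mu]_xN_\lambda=\sum_{\substack{\sigma\in\widehat W,\ j\in\mathbb Z\\ \sigma(\lambda+j\xi)=\mu}}(-1)^j\det\sigma\;\frac{\operatorname{sgn}(j+\frac12)-\operatorname{sgn}d_{\sigma^{-1}x}}2\;q^{(|\mu|^2-d_{\lambda+j\xi}^2)/2}.\tag{6}$$

**Lemma 2.** Let $\mu\in\Lambda\cap\mathcal A'$. Then $[e^\mu]_0A_\lambda=\delta_{\lambda\mu}q^{|\mu|^2/2}$ for $\lambda\in\Lambda^\circ$, and $[e^\mu]_0N_\lambda=\delta_{\lambda\mu}q^{t_\mu}$ for $\lambda\in\Lambda^e$.

*Proof.* The first claim follows from Lemma 1(a). For the second, consider a non-zero term of (6) with $x=0$.

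Suppose $\sigma H\ne H$. By Lemma 1(b), the segment from 0 to μ misses $\sigma H$. So $d_{\sigma^{-1}0}$ and $d_{\lambda+j\xi}$ have the same sign, which is opposite to that of $j+\frac12$. By Lemma 1(d), $j<0$ and $\lambda+j\xi\in\mathcal A$. This forces $\sigma=1$, a contradiction.

Hence $\sigma H=H$ and $\sigma\lambda^\flat=\mu^\flat$. By Lemma 1(c), either $\sigma=1$, or we are in the N=4 case and σ is the reflection in $H$. In the first case $j\ge0$, and $\lambda+j\xi\in\Lambda$ forces $j=0$. In the second case $j<0$ and $\mu=\lambda-j\xi\notin\Lambda$, which is impossible. ∎

Let $\mathcal M$ be the monoid generated by the monomials $q^n$, $q^{n-1}e^{-\alpha}$, $q^ne^\alpha$ and $q^{n-1/2}e^\beta$ that occur in Φ. Put $u=q^{1/2}e^\xi$ and $\deg_x(q^te^\nu)=t-\nu(x)$.

For $x\in H\cap\mathcal A'$, all generators have $\deg_x\ge0$. Equality holds only for $u$ and, in the N=4 case, for $qe^{2\xi}=u^2$.

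**Lemma 3.** Let $\lambda,\mu\in\Lambda$ and $q^te^\mu=q^{t_\lambda}e^\lambda\,\mathsf u$ with $\mathsf u\in\mathcal M$. Then $t\ge t_\mu$, with equality only if $\mathsf u$ is a power of $u$.

*Proof.* For $x\in H$, Pythagoras gives $t_\lambda-\lambda(x)+\frac12|x|^2=\frac12|x-\lambda^\flat|^2$. Apply this to λ and to μ at $x=\mu^\flat$, and subtract. The result is
$$t-t_\mu=\deg_x\mathsf u+\tfrac12|\mu^\flat-\lambda^\flat|^2.\qquad∎$$

**Lemma 4.** $\Phi A_\lambda$ and $\Phi N_\lambda$ lie in $\mathcal J$.

*Proof.* Let $\vartheta_{00}$ and $\vartheta_{11}$ be the classical Jacobi theta functions. Up to a constant,
$$\Phi=\frac{D}{\eta^{r+1}\prod_{\alpha>0}\big(\vartheta_{11}(\alpha(z))/\eta\big)},\qquad D=\prod_{\beta\in\Sigma}\big(\vartheta_{00}(\beta(z))/\eta\big)^{1/2},\tag{7}$$
where the factors for $\pm\beta\neq0$ are paired. We have $\frac14\sum_{\beta\in\Sigma}\beta(\theta_i^\vee)^2=\xi(\theta_i^\vee)$ and $\frac12\sum_{\alpha>0}\alpha(\theta_i^\vee)^2=h_i^\vee$. So Φ obeys the elliptic law for $Q-\frac12|z|^2$. The functions $A_\lambda$ and $N_\lambda$ obey the law for $\frac12|z|^2$. All three are anti-invariant under $W$.

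Every denominator of $N_\lambda$ divides $D$, so $DN_\lambda$ is holomorphic, as is $DA_\lambda$. By anti-invariance and the elliptic law, both vanish where $\alpha(z)\in\mathbb Z+\mathbb Z\tau$. This cancels the simple zeros of the denominator of (7). ∎

Formula (7) also shows that Φ is modular on $\Gamma_\theta$, of weight $-(r+1)/2$, with a multiplier of finite order.

## 4. The massless characters

We use four known results.

**(R1) Reduction** [A, KW1]. Quantum Hamiltonian reduction is exact on the category $\mathcal O$ of $\widehat{\mathfrak g}$ at level $k$, and it induces a map on characters. Consider a highest weight with finite part $h\theta+\lambda-\rho$, and put $\varpi=h-\frac{k+1}2$. Its Verma module goes to the Verma module with character $q^{|\lambda|^2/2-\varpi^2/\kappa}e^\lambda\Phi$. If $k-2h\notin\mathbb Z_{\ge0}$, the irreducible quotient goes to the irreducible quotient.

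**(R2) Linkage** ([KK]; see [GK] for superalgebras). At a non-critical level, the $\widehat\rho$-shifted highest weights of the subquotients of a Verma module are obtained by a chain of steps of two kinds. One is a reflection in an even real root. The other subtracts an isotropic odd root orthogonal to the current shifted weight.

**(R3) Integrability** [AKMP]. For $\lambda\in\Lambda$, the massless module is a module over the simple algebra $\mathcal W_k(\mathfrak g)$. It is therefore integrable over $\widehat{\mathfrak g}^\natural$.

**(R4) The null vector** [KMP1, §8]. The squared norm of $G^\xi_{-1/2}$ applied to the highest weight vector is proportional to the excess $n$ over the unitarity bound. Its weight space in the Verma module is one-dimensional when $r\ge2$. So this vector vanishes in the massless module.

*Proof of Theorem B.* The last step is the usual extremal-weight argument for character formulas, as in [GK].

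Take $\varpi=\kappa|\xi(\lambda)-\frac12|$ in (R1). Then $k-2h=-1-2\varpi<0$, so we obtain the massless module. The isotropic odd roots of $\widehat{\mathfrak g}$ are $\pm(\theta/2-\beta+j\delta)$, with $\beta\in W\xi$ and $j\in\mathbb Z$. The shifted weight with parameters $(\mu,\varpi)$ pairs with $\theta/2-\beta+j\delta$ to give
$$\varpi+\kappa\big(\beta(\mu)-j-\tfrac12\big).$$
Call the weight *atypical* if one of these numbers vanishes. In that case $\varpi^2/\kappa=\frac12\operatorname{dist}(\mu,H')^2$ for an odd wall $H'$.

Our highest weight is atypical: take $(\beta,j)=(\xi,0)$ or $(-\xi,-1)$. Both steps in (R2) preserve atypicality. Expand the irreducible affine character in Verma characters and apply (R1). It follows that every monomial $q^te^\mu$ of the formal series $\Psi=\mathrm{ch}_\lambda/\Phi$ satisfies
$$2t=|\mu|^2-\operatorname{dist}(\mu,H')^2$$
for some odd wall $H'$.

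If $\mu\in\Lambda$, Lemma 1(e) gives $t\le t_\mu$. The series Ψ is supported in $q^{t_\lambda}e^\lambda\mathcal M$. By Lemma 3, the monomial is therefore $q^{t_\lambda}e^\lambda u^j$ for some $j\ge0$.

To find the coefficients of these monomials, keep only the terms of lowest $\deg_{\lambda^\flat}$. The series $q^{c_0/24}e^\rho\Phi$ reduces to $1+u$. By (R4), $\mathrm{ch}_\lambda$ reduces to its highest weight term. Hence the coefficient of $q^{t_\lambda}e^\lambda u^j$ in Ψ is $(-1)^j$.

Next iterate (1) until an extremal weight is reached, and apply Lemma 2. This shows that the expansion of $N_\lambda$ on $V$ has exactly the same terms with $\mu\in\Lambda$. So $\Delta=\Psi-N_\lambda$ has no term with $\mu\in\Lambda$.

Choose $x\in\mathcal A$ close to 0. Every generator of $\mathcal M$ has positive $\deg_x$, and Δ has only finitely many terms below any given degree. Suppose $\Delta\ne0$, and take a term $q^te^\mu$ of least degree. Then $q^{t-c_0/24}e^{\mu-\rho}$ is a term of least degree in $\Phi\Delta$.

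By (R3) and Lemma 4, $\Phi\Delta$ is invariant under the affine Weyl group acting at levels $M_i$. Put $\nu=\mu-\rho$. The simple reflections change the degree by $\nu(\alpha^\vee)\alpha(x)$ and by $(M_i-\nu(\theta_i^\vee))(1-\theta_i(x))$. Minimality makes these numbers non-negative, so $\mu\in\Lambda$. This is a contradiction. ∎

In rank one we quote [KMP1, §14]. For N=3, again $\mathrm{ch}_\lambda=\Phi N_\lambda$. For N=4, $\mathrm{ch}_\lambda=\Phi N^{(2)}_\lambda$, where $N^{(2)}_\lambda$ is $N_\lambda$ with its denominators squared. Term by term, $N^{(2)}_\lambda+N^{(2)}_{\lambda+\xi}=N_\lambda$. For extremal λ the two Weyl terms of $N^{(2)}_{\lambda+\xi}$ cancel, because $X/(1+X)^2$ is invariant under $X\mapsto X^{-1}$.

So in every case:
$$\mathrm{ch}_\lambda=\Phi N_\lambda\ \text{ for }\lambda\in\Lambda^e,\qquad\Phi N_\lambda\text{ is a sum of massless characters for all }\lambda\in\Lambda.\tag{8}$$

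## 5. Residues and the proof of Theorem A(i)

### A triangular matrix

For $\phi\in\mathcal J$ and $\mu\in\Lambda$, put $\phi_\mu=q^{c_0/24-t_\mu}[e^{\mu-\rho}]_0\phi$. The set $\Lambda-\rho$ represents the orbits of $W\ltimes\mathsf mL$ on $P$. So for fixed τ, the $\phi_\mu$ are linear coordinates on the space of functions $\phi(\tau,\cdot)$.

Put $X_\lambda=q^{-d_\lambda^2/2}\Phi A_\lambda$ for $\lambda\in\Lambda^\circ$, and $X_\lambda=\Phi N_\lambda$ for $\lambda\in\Lambda^e$. Let $U_{\mu\lambda}=(X_\lambda)_\mu$. By (2) and (8), $X_\lambda$ is supported on the weights of a Verma module and has top coefficient 1. Order Λ by $\xi(\lambda)$. By Lemma 3, the entries of $U$ have non-negative rational exponents, and $U$ is unitriangular at $q=0$. Therefore
$$U\in GL_\Lambda\big(\mathbb Z[[q^{1/n_0}]]\big)\quad\text{for some }n_0.\tag{9}$$
In particular, the $X_\lambda(\tau,\cdot)$ are linearly independent for large $v$. We use residues to extend this to all τ.

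### An invariant norm

Fix $\varepsilon,\varepsilon'\in\frac12\mathbb Z$. Let ψ be meromorphic and obey the elliptic law for $\frac12|z|^2$. Suppose it has at most simple poles, with entire residues, along the hyperplanes
$$\xi(z)=s'-s\tau,\qquad(s,s')\in(\varepsilon,\varepsilon')+\mathbb Z^2.$$
Residues are taken in the coordinate $\xi(z)$.

Put $L_0=L\cap\xi^\perp$. By the elliptic law for $L_0$, on each of these hyperplanes
$$\operatorname{Res}\psi=\sum_pb_{p,s'}(\tau)\,q^{|p|^2/2}e^p.\tag{10}$$
Here $p$ runs over the points of $H_s$ with $p(L_0)\subset\mathbb Z$, and $b_{p,s'}$ depends only on $p$ modulo $L_0$. Define
$$\mathcal N[\psi](\tau)=v^{(r-1)/2}\iint|\operatorname{Res}\psi(\tau,y-x\tau)|^2\exp(-2\pi v|x|^2)\,dx\,dy,$$
where $x,y\in V/L$ satisfy $\xi(x)\in\varepsilon+\mathbb Z$ and $\xi(y)\in\varepsilon'+\mathbb Z$. For $r=1$ this is a finite sum.

Apply Parseval's formula in $y$ and unfold the Gaussian integral in $x$. This gives
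$$\mathcal N[\psi]=\text{const}\cdot\sum|b_{p,s'}|^2,\tag{11}$$
a finite sum over $s,s'$ modulo $\xi(L)$ and $p$ modulo $L_0$. The constant is positive and independent of τ.

Let $\psi_\gamma$ be the transform of ψ by $\gamma\in SL_2(\mathbb Z)$ in weight $w+(r+1)/2$. The substitution $z\mapsto z/J$ acts on $(x,y)$ by an integral matrix of determinant 1. The Gaussian absorbs the exponential factor of automorphy, and taking the residue contributes one factor $J$. Hence
$$\mathcal N[\psi_\gamma](\tau)=|J|^{-2w}\,\mathcal N[\psi](\gamma\tau).\tag{12}$$
If ψ has $(\varepsilon,\varepsilon')=(\frac12,\frac12)$, then $\psi_\gamma$ has $(\varepsilon,\varepsilon')=(\frac{\gamma_1+\gamma_3}2,\frac{\gamma_2+\gamma_4}2)$. For $\gamma\in\Gamma_\theta$ this is again $(\frac12,\frac12)$ modulo $\mathbb Z^2$.

**Lemma 5.** There is a Hermitian norm on $\mathbb C^{\Lambda^e}$, independent of τ, such that
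$$\mathcal N\Big[\sum_{\lambda\in\Lambda^e}\chi_\lambda N_\lambda+\sum_{\mu\in\Lambda^\circ} F_\mu A_\mu\Big]=\|\chi\|^2.$$

*Proof.* The terms of $N_\lambda$ with a pole along $\xi(z)=s'-s\tau$ are indexed by the $\sigma\in\widehat W$ with $\sigma H=H_s$. The derivative of the denominator there is $\pm2\pi i$. Write $\sigma\lambda=p+a\xi$ with $p=\sigma\lambda^\flat\in H_s$, so that $a^2|\xi|^2=d_\lambda^2$. On the hyperplane, the numerator is
$$q^{(|\sigma\lambda|^2-d_\lambda^2)/2}e^{\sigma\lambda}=\exp(2\pi ias')\,q^{|p|^2/2}e^p.$$
So the residue is entire, and the $b_{p,s'}$ are linear forms in χ with constant coefficients. By (11), $\mathcal N$ is a constant positive semidefinite Hermitian form in χ.

Suppose this form vanishes at χ. Then $\sum\chi_\lambda N_\lambda$ has zero residues on these hyperplanes for every τ. By anti-invariance it has no poles at all. It is thus an anti-invariant theta function for $L$, hence a combination of the $A_\mu$ with $\mu\in P\cap\mathcal A$. For large $v$, (9) now forces $\chi=0$. ∎

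*Proof of Theorem A(i).* Consider a linear relation among the $X_\lambda(\tau,\cdot)$, for any fixed τ. By Lemma 5 it has no extremal terms. The $A_\mu$ are independent, so the relation is trivial. Thus $U(\tau)$ is invertible on all of $\mathbb H$. This gives existence, uniqueness and holomorphy.

Divide the decomposition by Φ and apply Lemma 2:
$$F_\mu=q^{-|\mu|^2/2}[e^\mu]_0(\phi/\Phi)=\sum_\nu S_{\mu\nu}f_\nu.\qquad∎$$

## 6. Proof of Theorem A(ii)

### The index

We use the identity $\partial_\tau\partial_{\bar\tau}\|\chi\|^2=\|\chi'\|^2$ for holomorphic χ. It shows that $\|\chi\|^2$ is subharmonic, and that χ is constant if its norm is constant.

Let $\gamma\in\Gamma_\theta$. By (12) and Lemma 5, the index of $X_\lambda|_0\gamma$ has constant norm. So this index is constant, and it is zero for $\lambda\in\Lambda^\circ$. Take these vectors, for $\lambda\in\Lambda^e$, as the columns of $\varrho(\gamma)^{-1}$. The transformation law for χ follows by linearity, and it shows that ϱ is a unitary representation.

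To see that the image is finite, fix $(s,s')$ and put $x=s\xi/|\xi|^2$ and $y=s'\xi/|\xi|^2$. These vectors lie in $L\otimes\mathbb Q$. So the operator
$$\psi\mapsto q^{|x|^2/2}e^{-x}(z)\,\psi(\tau,z+y-x\tau)$$
commutes with a sufficiently small principal congruence subgroup, as in [EZ, §1]. It turns (10) into a combination of theta series of the cosets $L_0^*/L_0$.

On a smaller congruence subgroup, all these theta series transform with one common multiplier of finite order. The multiplier of Φ also has finite order. Only finitely many pairs $(s,s')$ are needed to determine χ. Hence ϱ maps a congruence subgroup to scalars of bounded order, and its image is finite.

### The completion

We show that $\sum\widehat F_\mu A_\mu$ is the orthogonal projection of $\phi/\Phi$ onto theta functions. This amounts to a Gaussian average over contours, an idea that appears in one variable in [MP].

For functions obeying the elliptic law for $\frac12|z|^2$, put
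$$(\psi,\psi')=(2v)^{r/2}\int_{V/L}\int_{V/L}(\psi\overline{\psi'})(\tau,y-x\tau)\exp(-2\pi v|x|^2)\,d^*y\,dx.$$
Here $d^*y$ has total mass 1 and $dx$ is Lebesgue measure. Locally, $N_\lambda$ is a finite sum of functions with a simple pole along one complex hyperplane. So $N_\lambda$ is locally integrable, and its pairing with a theta function converges absolutely.

For anti-invariant ψ and $\mu\in\Lambda^\circ$, unfolding gives
$$\frac{(\psi,A_\mu)}{|W|}=(2v)^{r/2}\int_V\exp(-2\pi v|x-\mu|^2)\;q^{-|\mu|^2/2}[e^\mu]_x\psi\;dx.\tag{13}$$
The Gaussian has total mass 1. For $\psi=A_\lambda$ with $\lambda\in\Lambda^\circ$, the result is $\delta_{\lambda\mu}$.

For $\psi=N_\lambda$, insert (6). If $\sigma(\lambda+j\xi)=\mu$, the Gaussian mean of $\operatorname{sgn}d_{\sigma^{-1}x}$ is $E(\sqrt{2v}\,d_j)$. So the result is $C_{\mu\lambda}$. Termwise integration is justified: for large $|j|$, the $j$-th term has size $\exp(\pi vd_j^2)$ and is supported on a half-space of mass at most $\exp(-2\pi vd_j^2)$. We conclude that
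$$\widehat F_\mu=\frac{(\phi/\Phi,A_\mu)}{|W|}.\tag{14}$$

The change of variables used for (12) shows that the pairing is invariant under $SL_2(\mathbb Z)$ acting in weight $r/2$. In that weight the $A_\mu$ transform by constant unitary matrices [K, Ch. 13]. Since Φ has weight $-(r+1)/2$, formula (14) gives the stated law in weight $w+\frac12$.

The converse follows because $\phi\mapsto(\chi,\widehat F)$ is injective. ∎

## 7. Proof of Theorem A(iii) and (iv)

### Estimates at the cusps

**Lemma 6.** If φ is a Jacobi form, then χ and $\widehat F$ grow at most exponentially in $v$ at every cusp. If φ is weak of weight 0, then χ is bounded at every cusp.

*Proof.* Fix $\gamma\in SL_2(\mathbb Z)$. Put $\varepsilon=(\gamma_1+\gamma_3)/2$ and $\psi_\gamma=(\phi|_w\gamma)/(\Phi|\gamma)$. Apply the triple product formula to the transform of (7). For fixed $x\in V$ and $v\to\infty$, it gives
$$q^{Q(x)-|x|^2/2}(\Phi|\gamma)(\tau,y-x\tau)=q^{\omega_\varepsilon(x)}\,\Pi_x(y)\,(1+o(1)),\tag{15}$$
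locally uniformly in $y\in V_{\mathbb C}$.

Up to a non-zero constant and an exponential, $\Pi_x$ is a quotient of binomials. Its numerator has a factor $1\pm e^\beta(y)$ for each pair $\pm\beta\neq0$ in Σ with $\beta(x)\in\varepsilon+\mathbb Z$. Its denominator has a factor $1-e^\alpha(y)$ for each $\alpha>0$ with $\alpha(x)\in\mathbb Z$.

The function $q^{Q(x)}(\phi|_w\gamma)(\tau,y-x\tau)$ grows at most exponentially, locally uniformly in $y$. If φ is weak and $\xi(x)\in\varepsilon+\mathbb Z$, it is $O(|q|^{\omega_\varepsilon(x)})$ by (3).

*The index.* Choose $y_0\in\xi^\perp$ with $\beta(y_0)\ne0$ for all $\beta\in W\xi\setminus\{\pm\xi\}$. By (10), the coefficient $b_{p,s'}$ of $\psi_\gamma$ is the mean value of
$$e^{-p}(y)\,q^{|p|^2/2}\operatorname{Res}\psi_\gamma(\tau,y-p\tau)$$
over $y\in(H_{s'}+iy_0)/L_0$. On this compact torus the residue of $1/\Pi_p$ is bounded. (For N=4, the double zero of the numerator of $\Pi_p$ meets a simple zero of its denominator, so the pole is still simple.)

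Now use (15) at $x=p$. It shows that $b_{p,s'}$ grows at most exponentially, and that it is bounded if φ is weak. Equations (11) and (12) and Lemma 5 give both claims about χ.

*The completion.* By (14), it suffices to bound (13) for $\psi_\gamma$. The coefficient $[e^\mu]_x\psi_\gamma$ is constant on each chamber cut out by the hyperplanes $\beta(x)\in\varepsilon+\mathbb Z$, $\beta\in W\xi$. These chambers are bounded, and there are finitely many modulo $L$.

Choose interior base points $x'$ of the chambers, periodically under $L$. By (15) and the elliptic law,
$$\big|q^{-|\mu|^2/2}[e^\mu]_{x'}\psi_\gamma\big|\le\exp\big(C_1v+\pi v|x'-\mu|^2\big)$$
for large $v$, with one constant $C_1$. For $x$ in the chamber of $x'$ we have $|x'-\mu|^2\le\frac32|x-\mu|^2+C_2$. So (13) grows at most exponentially. ∎

### Proof of (iii)

The function $\|\chi\|^2$ is Γ-invariant and subharmonic, and it is bounded by Lemma 6. It therefore extends to the compact modular curve and is constant. Hence χ is constant.

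Next take $\gamma=1$ and $x=\mu^\flat$, with $\mu\in\Lambda$. All generators of $\mathcal M$ have $\deg_x\ge0$. Comparing (15) with the product defining Φ gives
$$\omega_{1/2}(x)=Q(x)-\tfrac12|x|^2+\rho(x)-\tfrac{c_0}{24}.$$
For $\nu=\mu-\rho$, condition (3) becomes $t+c_0/24\ge\mu(x)-\frac12|x|^2=t_\mu$. This is the unitarity bound. It says that every coordinate $\phi_\mu$ has only non-negative exponents.

By (9), the series $q^{d_\mu^2/2}F_\mu$ also have only non-negative exponents. By (2), their terms with $n>0$ give massive characters. By (1) and (8), their constant terms give sums of massless characters. This proves the expansion, and integrality follows from (9).

Differentiating $E$ gives
$$\partial_{\bar\tau}\widehat F_\mu=-\frac{i}{2\sqrt{2v}}\sum_\lambda\chi_\lambda\,\overline{g_{\mu\lambda}}.$$
Together with (ii) and Lemma 6, this shows that $\widehat F$ is a harmonic Maass form with the stated shadow.

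Its non-holomorphic part is obtained by replacing $\operatorname{sgn}(j+\frac12)$ with $\operatorname{sgn}d_j$ in $C_{\mu\lambda}$. By Lemma 1(c) and (d), a term with $\epsilon_\mu(\lambda+j\xi)\ne0$ changes only if $j<0$, $d_j\ge0$ and $\lambda+j\xi=\mu$. This gives (4). ∎

### Proof of (iv)

For $\mu\in\Lambda$, sum the distinct $W$-conjugates of $\eta^{-r}\vartheta_{\mu-\rho}$. The result is a weight 0 Jacobi form. Its only non-zero coordinate is the μ-th, which equals $q^t\eta^{-r}$ for some $t\in\mathbb Q$.

Rational powers of Legendre's modular function are modular on finite-index subgroups and have no zeros or poles in $\mathbb H$. Multiplying by a suitable power, we obtain a Jacobi form $\phi^\mu$ whose non-zero coordinate is finite and non-vanishing on $\mathbb H\cup\{\infty\}$.

Choose a finite-index subgroup $\Gamma\le\Gamma(2)\cap\ker\varrho$ fixing every $\phi^\mu$. Let $Y$ be $\Gamma\backslash\mathbb H$ with the single cusp ∞ added. Since Γ has other cusps, $Y$ is an affine curve.

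By (ii), Lemma 6 and (9), the entries of $\chi[\phi^\mu]$ are regular functions on $Y$. The matrix $U$ is invertible on $\mathbb H\cup\{\infty\}$, so these vectors span $\mathbb C^{\Lambda^e}$ at every point of $Y$. By Nakayama's lemma they generate the module $\mathcal O(Y)^{\Lambda^e}$.

Any constant vector is therefore the index of some $\phi=\sum a_\mu\phi^\mu$ with $a_\mu\in\mathcal O(Y)$. The coordinates of this φ have non-negative exponents. A constant index and non-negative exponents are the only consequences of weakness used in the proof of (iii), so its conclusions hold for φ.

Finally, let λ be the extremal weight in $\rho+\mathbb Z\xi$. If $\sigma(\lambda+j\xi)=\rho$, then (5) gives
$$|d_j|=|\rho-\sigma\rho^\flat|\ge|d_\rho|,$$
with equality only if σ fixes $\rho^\flat$. By Lemma 1(c), the coefficient of $q^{d_\rho^2/2}$ in $g_{\rho\lambda}$ is $\pm d_\rho$, or $\pm2d_\rho$ for N=4. This is non-zero when $k\ne-1$. ∎

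## 8. Special cases

### N=4 and the theorem of [KMTY]

Let $M_1=m$, and use the coordinate $z=\xi(z)$ with $\zeta=\exp(2\pi iz)$. Let $\varphi=\sum_{l\bmod 2m}f_l\,\theta_{m,l}$ be an even classical Jacobi form of weight 0 and index $m$. Evenness is automatic for $m=1$. Spectral flow to the Neveu–Schwarz sector is
$$\mathsf T\varphi=q^{m/4}\zeta^m\varphi\big(\tau,z+\tfrac{1+\tau}2\big).$$

For $\phi=\mathsf T\varphi$, the left side of (3) runs over the $q$-exponents of $\varphi|\gamma$. The right side is $\frac4{24}-\frac2{24}-\frac2{24}=0$. So φ is weak in the classical sense exactly when $\mathsf T\varphi$ is weak in ours.

The only extremal weight is $K\xi$ with $K=m+1$, and
$$N_{K\xi}=\sum_{s\in\frac12+\mathbb Z}q^{Ks^2}\zeta^{2Ks}\frac{1-q^s\zeta}{1+q^s\zeta}.$$
The same sum with $K=1$ equals $1/\Phi$. Indeed, the two have the same poles and residues, and there is no non-zero odd theta function of index 1. Evaluating the decomposition at $z=-(1+\tau)/2$ now gives $\chi=\varphi(\tau,0)$.

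Since $\mathsf T\theta_{m,l}=(-1)^l\theta_{m,l+m}$, Theorem A(i) becomes $F_{a\xi}=\sum_lS'_{al}f_l$ for $1\le a\le m$, where
$$S'_{al}=(-1)^{a+m+1}\!\!\sum_{\substack{s\in\frac12+\mathbb Z,\ j\in\mathbb Z\\ a-2s-j\equiv l+m\ (2m)}}\!\!(\operatorname{sgn}s+\operatorname{sgn}j)\,q^{\,s^2+sj+\frac{(a-2s-j)^2}{4m}-\frac{a^2}{4(m+1)}}.$$
For $m=1$ these are the functions of [KMTY]:
$$S'_{10}=S_1=-2q^{7/8}+\cdots,\qquad S'_{11}=-S_0=-q^{1/8}(1-q+2q^2+\cdots).$$
Putting $j=2n+1$ in $C_{\xi,2\xi}$ gives their function $C$.

In this case modularity holds on the whole group of φ, not only on its intersection with $\Gamma_\theta$. The operator $\mathsf T$ preserves the pairing of §6 and permutes the $A_\mu$ up to sign. So (14) also computes the projection of $\varphi\,\eta^3\vartheta_{11}(2z)/\vartheta_{11}(z)^2$, which is modular on that whole group. This recovers both parts of [KMTY, Theorem 1.1].

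### N=3

Take the same φ, put $M_1=4m$, and let $\mathfrak f=q^{-1/48}\prod_{n\ge1}(1+q^{n-1/2})$. For $\xi(x)\in\varepsilon+\mathbb Z$ we have $\omega_\varepsilon(x)=-B(\varepsilon)$, which is the order of $1/\mathfrak f$ at the cusp. So $\mathsf T\varphi/\mathfrak f$ is weak whenever φ is.

Multiplication by $\mathfrak f$ turns the characters of $\mathcal W_k(spo(2|3))$ into those of the N=3 superconformal algebra. Hence the spectral flow of every even weak Jacobi form of weight 0 and index $m$ also expands into N=3 characters of central charge $6m$, with mock modular multiplicities.

### Big N=4

Let $\mathfrak g=D(2,1;1)$ and $M_1=M_2=n-1$, with $n\ge3$ odd. With $D$ as in (7), the function
$$\phi_n=\frac{D(n\tau,nz)\,\eta(\tau)}{D(\tau,z)\,\eta(n\tau)}$$
is holomorphic and is a weight 0 Jacobi form in two elliptic variables.

Consider a cusp, and let $f=n/\gcd(n,\gamma_3)$. For $\xi(x)\in\varepsilon+\mathbb Z$, put $s=x_1-x_2+\varepsilon$. Then $\omega_\varepsilon(x)=-\frac1{24}-2B(s)$. By the triple product formula, the least value of the left side of (3) is
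$$\omega_\varepsilon(x)+\frac n{f^2}\Big(\frac1{24}+2B(fs)\Big).$$
Since $B\ge-\frac1{48}$, the form $\phi_n$ is weak, and Theorem A(iii) applies. Its index is non-zero, because $\phi_n$ does not vanish identically on the zero divisor of $D$.
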